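# A short direct proof that λ₁ + λ₂ ≤ 8n/7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Liu, Monterde, Pragada and Tait proved that the two largest adjacency eigenvalues of an $n$-vertex graph have sum at most $8n/7$. We give a self-contained one-page proof that uses only the min–max principle and the triangle inequality. It applies to every symmetric matrix with entries in $[0,1]$. It also yields the sharp bound $8n/7-2$ for graphs, and Paulin's quadratic refinement.

## 1. Introduction

We write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a symmetric matrix, a self-adjoint operator, or the adjacency matrix $A(G)$ of a graph $G$.

**Theorem.** *Let $n\ge2$, and let $A$ be a symmetric $n\times n$ matrix with entries in $[0,1]$. Then*
$$\lambda_1+\lambda_2\le \tfrac87\,n .$$
*More precisely, if $\lambda_2>0$, then*
$$\lambda_1^2+\lambda_1\lambda_2+2\lambda_2^2\le n(\lambda_1+\lambda_2). \tag{1}$$

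Taking $A=A(G)$ gives the main theorem of [4]. Taking $A=A(G)+I$ gives the stronger bound $\lambda_1(G)+\lambda_2(G)\le 8n/7-2$.

**Previous results.** Nikiforov [5] proved $\lambda_1(G)+\lambda_2(G)\le 2n/\sqrt3$. Ebrahimi, Mohar, Nikiforov and Ahmady [2] improved this to $8.0185\,n/7$, constructed graphs attaining $8n/7-2$, and conjectured the bound $8n/7$. We know of three proofs of their conjecture.

- Kumar, Liu, Monterde, Pragada and Tait [4] gave the first. They use graphons and Carathéodory's theorem to reduce to a weighted graph on six vertices. They finish with a computer-generated $105\times105$ sum-of-squares certificate.
- Huang and Wei [3] proved the bound $8n/7-2$ and determined the unique extremal graph for each $n\ge5$. They reduce to complements of chain graphs, and then study sign changes in the coefficients of characteristic polynomials.
- Paulin [6] proved the Theorem in the form stated above. He derives it from an inequality for matrices with entries in $[-1,1]$, which is the Lemma below. The difficulty lies in that inequality. He recasts it as an extremal problem for weighted point sets in the plane and shows that a maximizer exists. He then reduces to at most five points by variations and Lagrange multipliers, and treats the remaining cases directly.

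**What is new.** The statements in this paper are known. Our contribution is a direct proof of the Lemma from three identities, (3)–(5) below. The resulting proof of the Theorem works on the given matrix. It needs no extremal configuration, compactness, structural classification, case analysis or computer calculation.

The deduction of the Theorem from the Lemma in Section 3 is Paulin's, written in terms of eigenvalues and included in full. The vector $b$ in Section 2 is the analogue of the "deficit vector" that Agarwal et al. [1, Section 3] use to bound $\lambda_1(G)+\lambda_2(\overline G)$. No result from the references is assumed.

## 2. Matrices with entries in $[-1,1]$

We work on a finite index set with weights $w_i>0$ and total weight $N=\sum_i w_i$. In the application, all weights but one equal $1$. For a real vector $v$, put
$$\int v=\sum_i w_iv_i,\qquad \|v\|_1=\int|v| .$$
Products, absolute values and inequalities of vectors are taken entrywise.

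The *operator with kernel* $(m_{ij})$ is defined by $(Mv)_i=\sum_j m_{ij}w_jv_j$. If the kernel is symmetric, then $M$ is self-adjoint for the inner product $\langle u,v\rangle=\int uv$. Let $J$ be the operator with the all-ones kernel, so that $Jv$ is the constant vector $\int v$.

**Lemma** (cf. [6, Theorem 2.2 and Corollary 2.2])**.** *Let $M$ have a symmetric kernel with entries in $[-1,1]$. Suppose that $Mf=\alpha f$ and $Mg=\beta g$, where $f,g$ are linearly independent and $0<\alpha\le\beta$. Then*
$$N\ \ge\ \Phi(\alpha,\beta):=\alpha+\frac{\beta^2}{\alpha+\beta}=\frac{\alpha^2+\alpha\beta+\beta^2}{\alpha+\beta}.$$

**Proof.** For signs $\varepsilon_i=\pm1$, replacing $m_{ij},f_i,g_i$ by $\varepsilon_i\varepsilon_jm_{ij},\ \varepsilon_if_i,\ \varepsilon_ig_i$ preserves the hypotheses. So we may assume that $f\ge0$ and, after scaling, that $\int f=1$. Put
$$B=J-M,\qquad b=Bf=1-\alpha f .$$
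The kernel of $B$ is symmetric and nonnegative. Hence $b\ge0$, so $0\le\alpha f\le1$, and every vector $v$ satisfies
$$\int f\,|Bv|\ \le\ \int f\,B|v|\ =\ \int b\,|v|. \tag{2}$$

Let $\sigma=\alpha+\beta$ and $\delta=\int g$, and define
$$x=\beta g-\alpha\delta f,\qquad u=\beta^2g-\tfrac12\sigma\alpha\delta f .$$
Then $x\neq0$, $\ Mx=\beta^2g-\alpha^2\delta f$, and $\int x=(\beta-\alpha)\delta$. Direct substitution gives
$$Mu+\alpha u=\sigma\,Mx, \tag{3}$$
$$Mu-\alpha u=(\beta-\alpha)\beta^2 g=(\beta-\alpha)\,Mx+\alpha^2 f\int x. \tag{4}$$
Moreover, since $b=1-\alpha f$ and $Bu=\int u-Mu$,
$$b\,Mu-\alpha f\,Bu=Mu-\alpha f\int u=\beta^2x. \tag{5}$$
The last equality holds because the linear map $v\mapsto Mv-\alpha f\int v$ sends $f$ to $0$ and $g$ to $x$.

Since $|m_{ij}|\le1$, we have $|Mx|\le\|x\|_1$ in every entry. Also $|\alpha f\int x|\le\|x\|_1$. Thus (3) and (4) give
$$|Mu+\alpha u|\le\sigma\|x\|_1,\qquad |Mu-\alpha u|\le\big((\beta-\alpha)+\alpha\big)\|x\|_1\le\sigma\|x\|_1 .$$
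As $|p|+|q|=\max(|p+q|,|p-q|)$ for real $p,q$, it follows that
$$|Mu|+\alpha|u|\le\sigma\|x\|_1. \tag{6}$$
Using (5), (2) and (6) in turn, we obtain
$$\beta^2\|x\|_1\ \le\ \int b\,|Mu|+\alpha\int f\,|Bu|\ \le\ \int b\,\big(|Mu|+\alpha|u|\big)\ \le\ \sigma\|x\|_1\int b .$$
Since $\|x\|_1>0$ and $\int b=N-\alpha$, this gives $\beta^2\le\sigma(N-\alpha)$, as required. ∎

## 3. Proof of the Theorem

Write $A=(a_{ij})$ and $\lambda_i=\lambda_i(A)$. The row sums of $A$ are at most $n$, so $\lambda_1\le n$. We may therefore assume that $\lambda_2>0$.

Give each of the indices $1,\dots,n$ weight $1$, and add an index $0$ of weight $\lambda_1$. Then $N=n+\lambda_1$. Let $K$ be the operator with kernel
$$k_{00}=1,\qquad k_{0i}=k_{i0}=0,\qquad k_{ij}=a_{ij}\qquad(1\le i,j\le n).$$
Thus $K=(\lambda_1)\oplus A$, and its three largest eigenvalues are $\lambda_1,\lambda_1,\lambda_2$.

The operator $M=2K-J$ has a symmetric kernel with entries in $[-1,1]$. The span of the top $r+1$ eigenvectors of $K$ contains an $r$-dimensional subspace on which $\int v=0$, and on that subspace $Mv=2Kv$. By the min–max principle,
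$$\lambda_r(M)\ge2\lambda_{r+1}(K)\qquad(r=1,2). \tag{7}$$
Hence $\lambda_1(M)\ge2\lambda_1$ and $\lambda_2(M)\ge2\lambda_2>0$.

For positive $s,t$, the function $\Phi(s,t)=s+t\cdot\frac{t}{s+t}$ is increasing in $t$. Being symmetric, it is also increasing in $s$. The Lemma therefore gives
$$n+\lambda_1\ \ge\ \Phi\big(\lambda_1(M),\lambda_2(M)\big)\ \ge\ \Phi(2\lambda_1,2\lambda_2)\ =\ 2\lambda_1+\frac{2\lambda_2^2}{\lambda_1+\lambda_2},$$
which rearranges to (1). Finally,
$$8n(\lambda_1+\lambda_2)\ \ge\ 8(\lambda_1^2+\lambda_1\lambda_2+2\lambda_2^2)\ =\ 7(\lambda_1+\lambda_2)^2+(\lambda_1-3\lambda_2)^2 ,$$
so $\lambda_1+\lambda_2\le 8n/7$. ∎

## 4. Remarks

**Sharpness.** The following example is from [2]. Split $n=7k$ vertices into parts of sizes $2k,2k,3k$. Let $G$ be the complete graph with all edges between the first two parts deleted. The vectors taking the values $(3,3,4)$ and $(1,-1,0)$ on the three parts are eigenvectors of $A(G)+I$, with eigenvalues $6k$ and $2k$. So equality holds in the Theorem. For $7\nmid n$, the exact maximum over graphs is determined in [3]; we do not reprove that finer result.

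**The choices made in the Lemma.** Identity (5) holds for every vector of the form $u=\beta^2g+cf$. We choose $c$ so that $Mu+\alpha u$ is a multiple of $Mx$, whose entries are bounded by $\|x\|_1$. The eigenvector that we make nonnegative is the one for the *smaller* eigenvalue. This makes the coefficient $\beta-\alpha$ in (4) nonnegative, which is the only use of $\alpha\le\beta$.

**The third eigenvalue.** Suppose that $n\ge3$ and $\lambda_3>0$. Take unit weights and $K=A$, without adding an index. Then (7) and the Lemma give
$$n\ \ge\ \Phi(2\lambda_2,2\lambda_3)\ \ge\ \Phi(2\lambda_3,2\lambda_3)=3\lambda_3 .$$
The first inequality is Paulin's second quadratic inequality [6, Theorem 2.1]. Taking $A=A(G)+I$, we also recover Tang's bound $\lambda_3(G)\le n/3-1$ [7].
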